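\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Rh}{\R^d_+}
\newcommand{\mc}{\mathcal}
\newcommand{\Ord}{\mathfrak R}
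\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vr}{\varrho}
\newcommand{\vs}{\varsigma}
\newcommand{\Hinf}{H^\infty}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nn}{\mathbf n}
\newcommand{\tn}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Mixed-order boundary value problems]{Analytic semigroups and functional calculus for mixed-order boundary value problems on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a Douglis--Nirenberg system with normal boundary conditions generates an analytic semigroup on a product of power-weighted Sobolev spaces, with no compatibility conditions in the ground space. This happens if and only if the problem is parameter-elliptic and the weight exponent lies in an explicit interval. In that case the operator has a bounded $\Hinf$-calculus. The diagonal entries of the system may have different orders. The Sobolev smoothness may be arbitrarily high, while the smoothness of the domain stays fixed. For equal diagonal orders we also treat weight exponents below the interval: there the calculus holds on the subspace defined by the compatibility conditions.
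\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the parabolic system
\begin{equation}\label{eq:intro}
\left\{\begin{aligned}
&\pa_tu+A(x,D)u=f&&\text{in }(0,T)\times\OO,\\
&B_l(x,D)u=g_l,\quad l=1,\dots,M,\qquad&&\text{on }(0,T)\times\pa\OO,\\
&u|_{t=0}=u_0&&\text{in }\OO,
\end{aligned}\right.
\end{equation}
for $u=(u_1,\dots,u_N)$ on a bounded domain $\OO\subseteq\R^d$, $d\ge2$. The system has mixed order in the sense of Douglis and Nirenberg: there are integers $k_j\ge0$, $r_j\geq2$ and $n_l$ with
\begin{equation}\label{eq:orders}
\ord A_{ij}\le k_j+r_j-k_i,\qquad \ord B_{lj}\le k_j+r_j-n_l .
\end{equation}
Operators of negative order are zero. As usual, the diagonal orders $r_j$ are even and $M=\frac12\sum_jr_j$. Damped and thermoelastic plates, written as first-order systems in time, are of this form with equal $r_j$. Different $r_j$ occur, for instance, when a thin film equation is coupled to a diffusion equation \cite{Br19}.

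The orders \eqref{eq:orders} dictate the function spaces. For $p\in(1,\infty)$, $\gamma>-1$ and $w_\gamma:=\dist(\cdot,\pa\OO)^\gamma$ let
\[
\XX:=\prod_{j=1}^NW^{k_j,p}(\OO,w_\gamma),\qquad \YY:=\prod_{j=1}^NW^{k_j+r_j,p}(\OO,w_\gamma),
\]
and let $A_B$ be the operator $A$ on $\XX$ with domain $\{u\in\YY:\Tr Bu=0\}$. Ellipticity alone does not make $-A_B$ the generator of an analytic semigroup. In unweighted spaces one has, in general, to build compatibility conditions into the ground space \cite{DD11,DS15}. Denk and Roodenburg \cite{DR26} showed that, for the clamped structurally damped plate, suitable power weights make these conditions unnecessary. They point out that a semigroup theory for general mixed-order boundary value problems is missing, and they present their result as a first step towards a weighted theory without compatibility conditions. The present paper provides such a theory.

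We describe the setting. Put
\[
\vt:=\frac{\gamma+1}p,\qquad \sigma_l:=n_l-\vt,\qquad \bar k:=\max_j(k_j+r_j),\qquad \Ord:=\{r_1,\dots,r_N\}.
\]
For $\tau>0$ let $\mc C^\tau(\OO)$ consist of all $b\in C^\infty(\OO)$ such that
\begin{equation}\label{eq:Ctau}
|\pa^\alpha b|\le C_\alpha\,\delta^{-(|\alpha|-\tau)_+}\quad\text{for all }\alpha,\qquad \delta:=\min\{1,\dist(\cdot,\pa\OO)\}.
\end{equation}
The following hypotheses are in force throughout.
\begin{enumerate}[label=(H\arabic*)]
\item $\vt\notin\N$ and $\vt<n_l\le\bar k$ for all $l$. The inequality $\vt<n_l$ ensures that $B_lu$ has a trace for $u\in\YY$.
\item $\OO$ is a bounded $C^{\vs}$-domain for some non-integer $\vs>\max\{1,\bar k-\vt\}$.
\item The coefficients of $A_{ij}$ lie in $\mc C^\tau(\OO)$ for some $\tau>\max\{0,k_i-\vt\}$. Those of $B_l$ lie in $\mc C^\tau(\OO)$ for some $\tau>\sigma_l$.
\end{enumerate}
To each $B_l$ we attach a number $\vr_l\in\Ord$ such that $B_{lj}=0$ whenever $r_j>\vr_l$. Let $A^0$ and $B^0$ be the principal parts with respect to \eqref{eq:orders}. At a point $x\in\pa\OO$ we use Cartesian coordinates in which the inner normal is $e_1$. We call $B$ \emph{normal} if, for each $x\in\pa\OO$ and $m\in\Ord$, the functionals
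\[
v\mapsto\sum_{j:\,r_j=m}B^0_{lj}(x,D_1,0)v_j(0),\qquad\text{where }\vr_l=m,
\]
are linearly independent on smooth functions of $x_1$. In that case $\vr_l$ is the largest diagonal order among the components on which $B_l$ acts.

\begin{definition}\label{def:ell}
Let $\phi\in(0,\pi)$ and $\Sigma:=\{z\neq0:|\arg z|\le\pi-\phi\}\cup\{0\}$. For $m\in\Ord$ set
\[
Q_m(x,\xi,z):=\big(A^0_{ij}(x,\xi)+z\,\delta_{ij}\mathbf 1_{\{r_j=m\}}\big)_{r_i,r_j\ge m}.
\]
We call $(A,B)$ \emph{parameter-elliptic of angle $\phi$} if the following holds for all $m\in\Ord$ and $z\in\Sigma$.
\begin{enumerate}
\item[(E)] $\det Q_m(x,\xi,z)\ne0$ for $x\in\overline\OO$ and $\xi\in\R^d\setminus\{0\}$.
\item[(LS)] Let $x\in\pa\OO$ and $\eta\in\R^{d-1}$. Let $v=(v_j)_{r_j\ge m}$ solve $Q_m(x,D_1,\eta,z)v=0$ on $\R_+$ and decay at infinity, and put $v_j=0$ for $r_j<m$. Then $v=0$ in each of the following cases:
\begin{enumerate}[(a)]
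\item $\eta\ne0$, and $B^0_l(x,D_1,\eta)v(0)=0$ for all $l$ with $\vr_l\ge m$;
\item $\eta=0$, $z\ne0$, and $B^0_l(x,D_1,0)v(0)=0$ for all $l$ with $\vr_l=m$.
\end{enumerate}
\end{enumerate}
\end{definition}

If all $r_j$ are equal, this is classical parameter-ellipticity \cite{Ag62,AV64}. In general, (E) is the condition of Kozhevnikov \cite{Ko96}, and (LS) is modelled on the Shapiro--Lopatinskii and Vishik--Lyusternik conditions in \cite{DV02,DF10}. Our main result is the following characterisation.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H3)}, let $B$ be normal and let $\phi\in(0,\pi)$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item For some $\omega\ge0$, the operator $\omega+A_B$ on $\XX$ is sectorial of angle less than $\phi$.
\item For some $\omega\ge0$, the operator $\omega+A_B$ on $\XX$ has a bounded $\Hinf$-calculus of angle less than $\phi$.
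\item $(A,B)$ is parameter-elliptic of angle $\phi$, and
\begin{equation}\label{eq:W}\tag{W}
\max_l\,(n_l-\vr_l)<\frac{\gamma+1}p<\min_l\,n_l .
\end{equation}
\end{enumerate}
In particular, $-A_B$ generates an analytic $C_0$-semigroup on $\XX$ if and only if \textup{(iii)} holds with $\phi=\frac\pi2$.
\end{theorem}

Condition \eqref{eq:W} says that $0<\sigma_l<\vr_l$ for all $l$. If it fails, some $\Tr B_l$ is bounded on $\XX$, and compatibility conditions cannot be avoided. The next theorem covers this situation, in particular for every system with equal diagonal orders.

\begin{theorem}\label{thm:compat}
Assume \textup{(H1)--(H3)} and let $(A,B)$ be parameter-elliptic of angle $\phi$. Suppose that $\sigma_l<\vr_l$ for all $l$ with $\vr_l<\max\Ord$. Then, for large $\omega$, the part of $\omega+A_B$ in
\[
\XX_B:=\{f\in\XX:\Tr B_lA^if=0\text{ for all $l$ and $i\in\N_0$ with }(i+1)\vr_l<\sigma_l\}
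\]
has a bounded $\Hinf$-calculus of angle less than $\phi$.
\end{theorem}

We point out four features of these results.
\begin{enumerate}[(i)]
\item \emph{General systems.} The size of the system, its orders and the normal boundary conditions are arbitrary. If $\Ord$ has several elements, the resolvent has boundary layers of several widths $|\lambda|^{-1/m}$, $m\in\Ord$.
\item \emph{Sharp weights.} The interval \eqref{eq:W} is both necessary and sufficient. For the damped plate it is the interval found in \cite{DR26}. For the clamped thermoelastic plate it is empty, so that no power weight removes the compatibility conditions.
\item \emph{High regularity on a fixed domain.} Increasing all $k_j$ and $n_l$ by $1$ and $\gamma$ by $p$ changes none of the hypotheses. For the damped plate, (H2) is exactly the $C^{1,\kappa}$-condition of \cite{DR26}.
\item \emph{Functional calculus.} The calculus gives maximal regularity (Corollary \ref{cor:MR}) and bounded imaginary powers. For $p\ge2$ it gives stochastic maximal regularity by \cite{NVW12}.
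\end{enumerate}

The proof has three main ingredients. First, we show that $W^{k,p}(\Rh,w_\gamma)$ is the restriction of a $2$-microlocal Triebel--Lizorkin space for every $\gamma>-1$. This makes Fourier multipliers and fractional smoothness available outside the Muckenhoupt range. The spaces are of the type studied in \cite{Ke09}, and the extension operator is a variant of Rychkov's \cite{Ry99}. Second, we split the solutions of the half-line problem according to the size of their characteristic roots. Condition \eqref{eq:W} is exactly what decouples the resulting boundary layers. Third, we deduce the calculus from $R$-bounded resolvent estimates on a short scale of spaces. For operators of a single order this principle is known \cite{DDHPV04,KKW06}. It does not apply directly here, because $A$ lowers the smoothness of different components by different amounts. At frequency $2^\nu$ the operator $\lambda(\lambda+A_B)^{-1}$ is small only below the lowest of the values $|\lambda|=2^{\nu m}$, $m\in\Ord$. We show that between two consecutive values it is close to an operator independent of $\lambda$, whose contribution to the Dunford integral is controlled by Cauchy's theorem. This replaces the diagonalisation of \cite{Ko96}, which is available in the absence of a boundary.

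On $\R^d$, the $\Hinf$-calculus for mixed-order systems is due to Denk, Saal and Seiler \cite{DSS09}. For boundary value problems with different diagonal orders, Denk and Volevich \cite{DV02} and Denk and Faierman \cite{DF10,DF12} related conditions of the above kind to a priori estimates in norms that depend on the parameter. Denk and Dreher \cite{DD11} characterised generation on closed subspaces of unweighted spaces for equal diagonal orders. Abstract block operator matrices are treated in \cite{AH23}, and Neuttiens and Sauer \cite{NS26} recently developed an $L^p$-theory for time-periodic mixed-order problems on the half-space. With weights outside the Muckenhoupt range, the calculus for the Laplacian is established in \cite{LV20,LLRV25a,LLRV26,Ro26}, and systems of uniform order are studied in Besov and Triebel--Lizorkin spaces in \cite{HL22}. We are not aware of an earlier generation criterion for boundary value problems with different diagonal orders. Nor do we know of an earlier $\Hinf$-calculus for general parameter-elliptic boundary value problems of mixed order, even without weights.

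Two cases remain outside our results. A boundary operator is not normal in our sense if its components of highest diagonal order enter only through tangential derivatives or lower-order terms. Moreover, if \eqref{eq:W} fails for some $l$ with $\vr_l<\max\Ord$, we prove that there is no analytic semigroup on $\XX$, but we do not identify a substitute for $\XX$.

\subsection*{Outline}
Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:spaces} develops the function spaces. Resolvent estimates are proved on the half-space in Section \ref{sec:half} and on domains in Section \ref{sec:dom}. Section \ref{sec:calc} establishes the calculus. Section \ref{sec:nec} proves necessity and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:appl} contains the proof of Theorem \ref{thm:compat}, maximal regularity and examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
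We write $x=(x_1,x')$, $\Rh=\{x_1>0\}$, $D=-\ii\pa$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The Hardy--Littlewood maximal operator is $\mc M$. Let $\Theta_\nu$, $\nu\in\N_0$, be a standard smooth dyadic partition of unity on $[0,\infty)$, with $\supp\Theta_0\subseteq[0,2]$ and $\supp\Theta_\nu\subseteq[2^{\nu-1},2^{\nu+1}]$. Put $S_\nu:=\Theta_\nu(|D|)$ and $\tilde S_\nu:=S_{\nu-1}+S_\nu+S_{\nu+1}$, where $S_{-1}=0$.

All function spaces may take values in a Euclidean space $H=\C^n$, and no constant depends on $n$. A \emph{parameter} is a diagonal matrix on $H$. Conditions such as $\lambda\in\Sigma$ or $|\lambda|\ge\lambda_0$ are understood entrywise.

\subsection{$R$-boundedness and functional calculus}
We follow \cite[Chapters 8 and 10]{HNVW17}. Let $(\mathfrak r_i)$ be a Rademacher sequence. A family of operators is \emph{$R$-bounded} if $\E\|\sum\mathfrak r_iT_ix_i\|\le C\,\E\|\sum\mathfrak r_ix_i\|$ for all finite choices of $T_i$ in the family and vectors $x_i$. Sums, products and strongly closed absolutely convex hulls preserve $R$-boundedness. Our function spaces are closed subspaces of spaces $L^p(\ell^2)$. By Khintchine's inequality, $\E\|\sum_{i\le n}\mathfrak r_if_i\|$ is therefore equivalent to the norm of the $H$-valued function $(f_1,\dots,f_n)$. Thus uniform estimates with diagonal parameters are the same as $R$-bounds.

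A sectorial operator $T$ has a \emph{bounded $\Hinf$-calculus of angle at most $\phi$} if, for each $\phi'>\phi$, one has $\|\psi(T)\|\le C\|\psi\|_\infty$ for all bounded holomorphic $\psi$ on $\{|\arg z|<\phi'\}$ with polynomial decay at $0$ and $\infty$. On a reflexive space, a bound for $\lambda(\lambda+T)^{-1}$ as $\lambda\to\infty$ implies that $T$ is densely defined.

\subsection{Domains}
A \emph{special domain} is a set $\{x_1>h(x')\}$ with $h\in C_c^\vs(\R^{d-1})$. It is \emph{flat} if $\|h\|_{C^\vs}$ is below a small fixed constant. Let $x_0\in\pa\OO$, and apply a rigid motion so that $x_0=0$ and the inner normal at $x_0$ is $e_1$. Since $\vs>1$, on any fixed ball and for small $R$ the dilated domain $R^{-1}\OO$ coincides with a special domain $\OO_R=\{y_1>h_R(y')\}$ such that
\begin{equation}\label{eq:hR}
\|h_R\|_{C^\vs}\to0\qquad(R\downarrow0).
\end{equation}
We flatten the boundary with the Dahlberg--Kenig--Stein pullback, as in \cite{LLRV26,DR26}.

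\begin{lemma}[{\cite[Lemma A.4]{LLRV26}}]\label{lem:DKS}
Let $\OO=\{x_1>h(x')\}$ be a flat special domain. There are $h_1\in C^\infty(\OO)$ and $h_2\in C^\infty(\Rh)$ such that $\Phi(x)=(x_1-h_1(x),x')$ is a $C^1$-diffeomorphism from $\overline\OO$ onto $\overline{\Rh}$ with inverse $y\mapsto(y_1+h_2(y),y')$. It preserves the distance to the boundary up to constants, and $|\pa^\alpha h_i|\le C_\alpha\|h\|_{C^\vs}\,\delta^{-(|\alpha|-\vs)_+}$ for all $\alpha$ and $i=1,2$.
\end{lemma}

We write $\Phi_*u=u\circ\Phi^{-1}$ and $\Phi^*v=v\circ\Phi$. The class $\mc C^\tau(\OO)$ is an algebra, and its elements lie in $C^{\tau'}(\overline\OO)$ for $\tau'<\tau$. Gluing the normalised gradients of $x_1-h_1$, one obtains an extension $\nn\in\mc C^{\vs-1}(\OO)$ of the inner unit normal.

\subsection{Truncated problems}
For $m\in\Ord$, the \emph{truncated problem} consists of the operators $A_{ij}$ and $B_{lj}$ with $r_i,r_j,\vr_l\ge m$.

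\begin{lemma}\label{lem:count}
Let $(A,B)$ be parameter-elliptic. Then $B$ is normal. Each truncated problem has $\frac12\sum_{r_j\ge m}r_j$ boundary conditions and is parameter-elliptic of the same angle.
\end{lemma}

\begin{proof}
Let $x\in\pa\OO$, $z\in\Sigma\setminus\{0\}$ and $N_m:=\#\{j:r_j=m\}$. By \eqref{eq:orders} and (E), $\det Q_m(x,\tau,0,z)$ is a power of $\tau$ times an even polynomial of degree $mN_m$ without real zeros. Hence the decaying solutions in (LS)(b) form a space of dimension $mN_m/2$, and at least $mN_m/2$ of the $B_l$ have $\vr_l=m$. Since $M=\sum_mmN_m/2$, equality holds for each $m$. By (LS)(b) the corresponding functionals are then linearly independent. Conditions (E) and (LS) for a truncated problem are among those for $(A,B)$.
\end{proof}

\begin{remark}
For analytic semigroups it is no loss to take the $r_j$ even. Indeed, $\det Q_m(x,-\xi,z)=\pm\det Q_m(x,\xi,(-1)^mz)$, and under (E) this is a non-constant polynomial in $z$. So (E) with $\phi=\frac\pi2$ is impossible if some $m\in\Ord$ is odd.
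\end{remark}

\section{Weighted Sobolev spaces}\label{sec:spaces}

It is convenient to index the weight by $\theta>0$. For $k\in\N_0$ let
\[
W^k_\theta(\OO):=W^{k,p}(\OO,w_{\theta p-1}),\qquad W^{-k}_\theta(\OO):=\Big\{\sum_{|\alpha|\le k}\pa^\alpha f_\alpha:f_\alpha\in W^0_\theta(\OO)\Big\}\subseteq\mc D'(\OO),
\]
the latter with the quotient norm. The norms are denoted by $\|\cdot\|_{k,\theta}$. We omit $\theta$ if $\theta=\vt$.

\subsection{Integer smoothness}

\begin{lemma}\label{lem:mult}
Let $\OO$ be a flat special domain or a bounded $C^\vs$-domain, and let $k\in\Z$ and $k-\theta<\tau$. Multiplication by $b\in\mc C^\tau(\OO)$ is bounded on $W^k_\theta(\OO)$. Its norm is at most a constant times the sum of finitely many $C_\alpha$ from \eqref{eq:Ctau}.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\OO$ is special. The inverse of $1-\pa_1$ is $If(x)=\int_0^\infty e^{-y}f(x_1+y,x')\dd y$. The one-dimensional Hardy inequality gives $\|\delta^{-t}If\|_{0,\theta}\lesssim\|\delta^{1-t}f\|_{0,\theta}$ for $t<\theta$. Iterating, we obtain for $n\in\N_0$
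\[
\|\delta^{-t}v\|_{0,\theta}\lesssim\|v\|_{n,\theta}\quad(t\le n,\ t<\theta),\qquad\|f\|_{-n,\theta}\lesssim\|\delta^nf\|_{0,\theta}.
\]
For $k\ge0$ apply the first inequality, with $t=(|\beta|-\tau)_+$ and $n=|\beta|$, to the terms $\pa^\beta b\,\pa^{\alpha-\beta}u$ in the Leibniz formula. For $k<0$ write $b\,\pa^\alpha f=\sum_\beta(-1)^{|\beta|}\binom\alpha\beta\pa^{\alpha-\beta}(\pa^\beta b\,f)$ and apply the second inequality with $n=|\beta|$.
\end{proof}

\begin{lemma}\label{lem:pull}
Let $\OO=\{x_1>h(x')\}$ be flat, and let $k\in\Z$ and $k-\theta<\vs$. Then $\Phi_*\colon W^k_\theta(\OO)\to W^k_\theta(\Rh)$ is an isomorphism, with bounds uniform in $h$. Moreover,
\[
\|\Phi_*\pa_i\Phi^*v-\pa_iv\|_{k-1,\theta}\lesssim\|h\|_{C^\vs}\|v\|_{k,\theta}.
\]
\end{lemma}

\begin{proof}
The chain rule gives
\[
\Phi_*\pa_i=(\pa_i-c_i\pa_1)\Phi_*,\qquad c_i=\frac{\pa_ih_2}{1+\pa_1h_2}\in\mc C^{\vs-1}(\Rh).
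\]
The same formula holds for $\Phi^*$, with $-h_1$ in place of $h_2$. By Lemmas \ref{lem:DKS} and \ref{lem:mult}, $c_i$ is a multiplier on $W^{k-1}_\theta$ of norm $\lesssim\|h\|_{C^\vs}$. This proves the estimate. The isomorphism property is clear for $k=0$. It follows for $k>0$ by induction, since $u\in W^k_\theta$ if and only if $u,\nabla u\in W^{k-1}_\theta$. It follows for $k<0$ by downward induction, since $W^{k}_\theta=W^{k+1}_\theta+\sum_i\pa_iW^{k+1}_\theta$.
\end{proof}

\subsection{A Littlewood--Paley description on the half-space}
Put $a:=\theta-\frac1p$ and $\omega_\nu(x):=(|x_1|+2^{-\nu})^a$. For $s\in\R$ let $\ell^s_\theta$ be the space of sequences $(g_\nu)$ of functions on $\R^d$ with finite norm $\|(2^{\nu s}\omega_\nu g_\nu)_\nu\|_{L^p(\R^d;\ell^2)}$. Define
\[
F^s_\theta:=\{F\in\mc S'(\R^d):(S_\nu F)_\nu\in\ell^s_\theta\}.
\]
We have $\omega_\nu(x)\le(1+2^\nu|x-y|)^{|a|}\omega_\nu(y)$ and $\omega_\nu\le2^{|a||\nu-\nu'|}\omega_{\nu'}$. Hence the unweighted Fefferman--Stein inequality shows that $(g_\nu)\mapsto(\sum_{\nu'}\kappa_{\nu\nu'}*g_{\nu'})_\nu$ is bounded on $\ell^s_\theta$ if
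\begin{equation}\label{eq:AD}
\|\kappa_{\nu\nu'}(x)\|\lesssim2^{-L|\nu-\nu'|}\,2^{d\underline\nu}(1+2^{\underline\nu}|x|)^{-d-1-|a|},\qquad\underline\nu=\min\{\nu,\nu'\},\quad L>|s|+|a|.
\end{equation}
In particular, $F^s_\theta$ is a retract of $\ell^s_\theta$ via $(g_\nu)\mapsto\sum\tilde S_\nu g_\nu$, and $\mc S(\R^d)$ is dense in it. Also, an $\mc L(H)$-valued symbol with $\|\pa^\alpha b(\xi)\|\lesssim\langle\xi\rangle^{t-|\alpha|}$ for all $\alpha$ defines a bounded multiplier $F^{s+t}_\theta\to F^s_\theta$. Applying this to diagonal symbols and to random sums gives
\begin{gather}
\{2^{-\nu t}S_\nu\}_\nu\text{ and }\{2^{-\nu t}\tilde S_\nu\}_\nu\text{ are $R$-bounded from }F^s_\theta\text{ to }F^{s+t}_\theta,\label{eq:RS}\\
\|F\|_{F^s_\theta}\eqsim\E\Big\|\sum_\nu\mathfrak r_\nu S_\nu F\Big\|_{F^s_\theta}\eqsim\E\Big\|\sum_\nu\mathfrak r_\nu\tilde S_\nu F\Big\|_{F^s_\theta}.\label{eq:LP}
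\end{gather}

\begin{proposition}\label{prop:LP}
Let $\theta>0$. For $k\in\Z$, the space of restrictions of $F^k_\theta$ to $\Rh$ is $W^k_\theta(\Rh)$. For all $(s,\theta)$ in a given bounded set there is one bounded linear extension operator $\mc E\colon F^s_\theta|_{\Rh}\to F^s_\theta$.
\end{proposition}

\begin{proof}
\textit{Step 1: the extension operator.} Fix a large $L$. Choose $\mathfrak m\in C_c^\infty(\{x_1<-1\})$ with integral $1$ and vanishing moments of orders $1,\dots,L$. Let $\mathfrak m_\nu=2^{\nu d}\mathfrak m(2^\nu\cdot)$ for $\nu\ge0$ and $\mathfrak m_{-1}=0$. Define $\varphi_\nu:=\mathfrak m_\nu-\mathfrak m_{\nu-1}$, and define $\psi_\nu$ by
\[
\hat\psi_\nu=3(\hat{\mathfrak m}_\nu+\hat{\mathfrak m}_{\nu-1})-2(\hat{\mathfrak m}_\nu^2+\hat{\mathfrak m}_\nu\hat{\mathfrak m}_{\nu-1}+\hat{\mathfrak m}_{\nu-1}^2).
\]
Both $\varphi_\nu$ and $\psi_\nu$ are supported in $\{x_1<-2^{-\nu},\ |x|\le C2^{-\nu}\}$. For $\nu\ge1$ their moments up to order $L$ vanish. Moreover, $\sum_{\nu\le n}\hat\psi_\nu\hat\varphi_\nu=3\hat{\mathfrak m}_n^2-2\hat{\mathfrak m}_n^3$ is the Fourier transform of an approximate identity. Thus, for $f\in\mc D'(\Rh)$, the series
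\[
\mc Ef:=\sum_\nu\psi_\nu*g_\nu,\qquad g_\nu:=\mathbf 1_{\{x_1>2^{-\nu}\}}\,(\varphi_\nu*f),
\]
converges to $f$ on $\Rh$. The kernels of $S_\nu(\psi_{\nu'}*\cdot)$ and $\varphi_\nu*\tilde S_{\nu'}$ satisfy \eqref{eq:AD}. Therefore
\begin{equation}\label{eq:ext}
\|\mc Ef\|_{F^s_\theta}\lesssim\|(g_\nu)\|_{\ell^s_\theta},\qquad\|(g_\nu)\|_{\ell^s_\theta}\lesssim\|F\|_{F^s_\theta}\quad\text{if }f=F|_{\Rh}.
\end{equation}

\textit{Step 2: $W^k_\theta\subseteq F^k_\theta|_{\Rh}$ for $k\ge0$.} On $\{x_1>2^{-\nu}\}$ we have $\omega_\nu\eqsim x_1^a$ and
\[
|x_1^a(\varphi_\nu*f)-\varphi_\nu*(x_1^af)|\lesssim(2^\nu x_1)^{-1}\mc M(x_1^af).
\]
The errors have a geometric sum. The classical Littlewood--Paley inequality now gives $\|(g_\nu)\|_{\ell^0_\theta}\lesssim\|x_1^af\|_{L^p}$, which settles $k=0$. For $k>0$ and $\nu\ge1$ write $\varphi_\nu=2^{-\nu k}\sum_{|\alpha|=k}\pa^\alpha\varphi^\alpha_\nu$. Here the $\varphi^\alpha_\nu$ are dilates of functions with mean zero and have the same support properties as $\varphi_\nu$. Then apply the same argument to $\pa^\alpha f$.

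\textit{Step 3: $F^0_\theta|_{\Rh}\subseteq W^0_\theta$.} Let $f=F|_{\Rh}$, $G_\nu=x_1^ag_\nu$ and $G^*=\sup_\nu|G_\nu|$. By \eqref{eq:ext}, $\|(G_\nu)\|_{L^p(\ell^2)}\lesssim\|F\|_{F^0_\theta}$. On $\Rh$ we have $x_1^af=\sum_\nu(\psi_\nu*G_\nu+e_\nu)$, where
\[
e_\nu(x)=\int\psi_\nu(x-y)\big((x_1/y_1)^a-1\big)G_\nu(y)\dd y.
\]
The sum $\sum\psi_\nu*G_\nu$ is controlled by the dual Littlewood--Paley inequality. If $x_1\ge2^{-\nu}$, then $|e_\nu(x)|\lesssim(2^\nu x_1)^{-1}\mc MG^*(x)$. If $x_1<2^{-\nu}$, then $|e_\nu(x)|\lesssim(1+(x_1/t)^a)\mc MG^*(t,x')$ for every $t\in(2^{-\nu},2^{1-\nu})$. Hence
\[
\sum_\nu|e_\nu(x)|\lesssim\mc MG^*(x)+\int_{x_1}^\infty\big(1+(x_1/t)^a\big)\mc MG^*(t,x')\,\frac{\dd t}t.
\]
By Hardy's inequality and $a>-\frac1p$, the $L^p$-norm of the right-hand side is $\lesssim\|G^*\|_{L^p}$.

The remaining inclusions follow from the multiplier property. Indeed, for $k\ge0$ we have $\pa^\alpha F^k_\theta\subseteq F^0_\theta$ if $|\alpha|\le k$, and $F^{-k}_\theta=\sum_{|\alpha|\le k}\pa^\alpha F^0_\theta$.
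\end{proof}

We may now define $W^s_\theta(\Rh):=F^s_\theta|_{\Rh}$ for all real $s$. These spaces are retracts of the weighted $L^p(\ell^2)$-spaces $\ell^s_\theta$. So they form a complex interpolation scale, jointly in $(s,\theta)$. Comparing weights, and using Young's inequality for the second statement, we obtain for $t\ge0$
\begin{gather}
W^{s+t}_\theta\hookrightarrow W^s_\theta,\qquad W^{s+t}_{\theta+t}\hookrightarrow W^s_\theta,\label{eq:emb}\\
\big\||\lambda|^{1-t/r}u\big\|_{s+t}\lesssim\|\lambda u\|_s+\|u\|_{s+r}\qquad(t\le r).\label{eq:young}
\end{gather}

\subsection{Fractional smoothness on domains}\label{subsec:frac}
Fix $\eps\in(0,\frac1{12})$ with the following properties: $4\eps<\vt$, $3\eps<1-\frac1p$, and (H2) and (H3) remain true with $\vt-4\eps$ in place of $\vt$. If \eqref{eq:W} holds, we also require $3\eps<\sigma_l<\vr_l-3\eps$ for all $l$. Every pair $(s,\vt)$ with $|s|\le3\eps$ is a convex combination of the four pairs
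\[
(q,\theta)=(-1,\vt),\quad(0,\vt),\quad(0,\vt-4\eps),\quad(1,\vt+1).
\]
An operator that is bounded from $W^{k+q}_\theta(\Rh)$ to $W^{k'+q}_\theta(\Rh)$ for these four pairs is therefore bounded from $W^{k+s}(\Rh)$ to $W^{k'+s}(\Rh)$, with a corresponding norm bound. We call this \emph{interpolation from integer orders}. All four pairs satisfy $q-\theta\le4\eps-\vt$, so Lemmas \ref{lem:mult} and \ref{lem:pull} remain applicable.

Choose $\chi_n\in C_c^\infty(\R^d)$ with $\sum\chi_n^2=1$ on $\overline\OO$ such that, near $\supp\chi_n$, the domain $\OO$ is similar to a flat special domain. For interior supports a half-space will do. Let $\Phi_n$ be the similarity followed by the map of Lemma \ref{lem:DKS}. With $Z^s:=\bigoplus_nF^s_\vt$ put
\[
\mc If:=\big(\mc E\Phi_{n*}(\chi_nf)\big)_n,\qquad\mc P(F_n)_n:=\sum_n\chi_n\Phi_n^*(F_n|_{\Rh}).
\]
For $s$ within $3\eps$ of an integer $k\le\bar k$ we define $W^s(\OO):=\{f:\mc If\in Z^s\}$. For $s=k$ this is the space introduced above, by Lemma \ref{lem:pull}. Interpolation from integer orders shows the following.
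\begin{itemize}
\item $W^s(\OO)$ does not depend on the charts, and $\mc P\colon Z^s\to W^s(\OO)$ is bounded with $\mc P\mc I=\mathrm{id}$.
\item For $|s|\le3\eps$, the operator $A_{ij}$ is bounded from $W^{k_j+r_j+s}$ to $W^{k_i+s}$.
\item For $|s|\le3\eps$ and $i\in\N_0$, the operator $B_{lj}$ is bounded from $W^{k_j+r_j-i+s}$ to $W^{n_l-i+s}$.
\end{itemize}
Inequality \eqref{eq:young} carries over to $\OO$.

\subsection{Traces with a parameter}
Let $\vr\in\N$, let $\lambda$ be a parameter with $|\lambda|\ge1$, and set $\mu(\xi'):=(|\xi'|^2+|\lambda|^{2/\vr})^{1/2}$. For $\sigma>0$ and $g\in L^p(\R^{d-1})$ define
\[
\tn g_\sigma:=\Big(\sum_\nu2^{\nu\sigma p}\|\Theta_\nu(\mu(D'))g\|_{L^p}^p\Big)^{1/p}.
\]
The symbols $\Theta_\nu(\mu)$ satisfy Mihlin's condition uniformly in $\nu$ and $\lambda$. We use Mihlin's theorem for $\mc L(H)$-valued symbols \cite[Theorem 6.1.6]{BL76}. Since $\mu\ge|\lambda|^{1/\vr}$,
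\begin{equation}\label{eq:gain}
\tn g_\sigma\lesssim\lambda_0^{-\eps/\vr}\,\tn g_{\sigma+\eps}\qquad\text{if }|\lambda|\ge\lambda_0.
\end{equation}
For scalar $\lambda$, the $\Theta_\nu(\mu)$ form a Littlewood--Paley decomposition starting at frequency $|\lambda|^{1/\vr}$. With the homogeneous Besov seminorm $|\cdot|_{\dot B^\sigma_{pp}}$ we then have
\begin{equation}\label{eq:besov}
\tn g_\sigma\eqsim|g|_{\dot B^\sigma_{pp}}+|\lambda|^{\sigma/\vr}\|g\|_{L^p}.
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $\theta,\sigma>0$. Suppose that a diagonal symbol $b(x_1,\xi')$ satisfies
\[
|\xi'|^{|\beta|}|\pa^\beta_{\xi'}b(x_1,\xi')|\lesssim x_1^{-\theta-t}\mu(\xi')^{\sigma-t}\qquad\text{for }|\beta|\le d\text{ and }t=\pm\eps.
\]
Then $\|b(x_1,D')g\|_{0,\theta}\lesssim\tn g_\sigma$.
\end{lemma}

\begin{proof}
We have $\mu\eqsim2^\nu$ on the support of $\Theta_\nu(\mu)$ and of its two neighbours. By Mihlin's theorem,
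\[
x_1^\theta\|b(x_1,D')g\|_{L^p(\R^{d-1})}\lesssim\sum_\nu\min\{2^\nu x_1,(2^\nu x_1)^{-1}\}^\eps\,2^{\nu\sigma}\|\Theta_\nu(\mu(D'))g\|_{L^p}.
\]
Take the norm in $L^p(\R_+,\dd x_1/x_1)$ and use Schur's test.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $0<\sigma<\vr$ and $s:=\sigma+\vt>\frac1p$. Every $h\in W^s(\Rh)$ lies in $C([0,1];L^p(\R^{d-1}))$. With $\Tr h:=h(0,\cdot)$ we have, uniformly in $\lambda$,
\[
\tn g_\sigma\eqsim\inf\{\|h\|_s+\|\lambda h\|_{s-\vr}:\Tr h=g\}.
\]
\end{lemma}

\begin{proof}
Let $F=\mc Eh$ and $a=\vt-\frac1p$. Since $S_\nu F=\tilde S_\nu S_\nu F$, we have
\[
\|S_\nu F(x_1,\cdot)\|_{L^p}\lesssim2^{-\nu(s-1/p)}(|x_1|+2^{-\nu})^{-a}\|F\|_{F^s_\vt}.
\]
This is summable in $\nu$, uniformly for $|x_1|\le1$, which proves the continuity.

Put $g_\nu:=S_\nu F(0,\cdot)$. For $2^{-\nu-1}<x_1<2^{-\nu}$ we have $2^{-\nu a}|g_\nu(x')|\lesssim\mc M(\omega_\nu S_\nu F)(x_1,x')$. The same holds for $\lambda F$. Integrating over these disjoint strips and using the maximal theorem, we find that
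\[
c_\nu:=2^{\nu\sigma}\|g_\nu\|_{L^p}+2^{\nu(\sigma-\vr)}\|\lambda g_\nu\|_{L^p}\quad\text{satisfies}\quad\|(c_\nu)\|_{\ell^p}\lesssim\|h\|_s+\|\lambda h\|_{s-\vr}.
\]
For $\nu'\ge\nu-3$ we have $2^{\nu\sigma}\|\Theta_\nu(\mu)g_{\nu'}\|_{L^p}\lesssim2^{-(\nu'-\nu)\sigma}c_{\nu'}$. For $\nu'<\nu-3$ the spectrum of $g_{\nu'}$ lies in $|\xi'|\le2^{\nu-3}$. So only the entries of $\lambda$ with $|\lambda|\eqsim2^{\nu\vr}$ contribute, and $2^{\nu\sigma}\|\Theta_\nu(\mu)g_{\nu'}\|_{L^p}\lesssim2^{-(\nu-\nu')(\vr-\sigma)}c_{\nu'}$. As $0<\sigma<\vr$, summation gives $\tn{\Tr h}_\sigma\lesssim\|(c_\nu)\|_{\ell^p}$.

Conversely, let $h=e^{-x_1\mu(D')}g$. Choose an integer $q\ge\max\{s,\vr\}$ and put $\theta=\vt+q-s$. Lemma \ref{lem:poisson} applies to the symbols of $\pa^\alpha h$ with $|\alpha|\le q$ and of $\lambda\pa^\alpha h$ with $|\alpha|\le q-\vr$. Hence $\|h\|_{q,\theta}+\|\lambda h\|_{q-\vr,\theta}\lesssim\tn g_\sigma$, and \eqref{eq:emb} finishes the proof.
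\end{proof}

On $\OO$ the trace is defined through the charts. It is independent of them, because it agrees with the restriction on the dense subspace of functions that are continuous up to the boundary.

\section{Resolvent estimates on the half-space}\label{sec:half}

In this section $A$ and $B$ are the principal parts, frozen at a boundary point, and $\OO=\Rh$. A dilation multiplies the spectral parameter by different factors in different components. We therefore allow one parameter for each diagonal order. A family $\Lambda=(\lambda_m)_{m\in\Ord}$ is \emph{$\lambda_0$-admissible} if
\[
\lambda_m\in\Sigma,\qquad|\lambda_m|\ge\lambda_0,\qquad|\lambda_m|\le|\lambda_{m'}|\quad\text{for }m>m'.
\]
It acts by $\Lambda u=(\lambda_{r_j}u_j)_j$. Put $\XX^s:=\prod_jW^{k_j+s}$ and $\YY^s:=\prod_jW^{k_j+r_j+s}$. Let $\YY^s_\Lambda$ be $\YY^s$ with the norm $\|u\|_{\YY^s}+\|\Lambda u\|_{\XX^s}$. Let $\GG^s_\Lambda$ be the space of tuples $g=(g_l)$ of traces, with the norm
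\[
\|g\|_{\GG^s_\Lambda}:=\sum_l\inf\{\|h\|_{n_l+s}+\|\lambda_{\vr_l}h\|_{n_l-\vr_l+s}:\Tr h=g_l\}.
\]
The same notation is used on domains. If \eqref{eq:W} holds, Lemma \ref{lem:trace} gives $\|g\|_{\GG^s_\Lambda}\eqsim\sum_l\tn{g_l}_{\sigma_l+s}$ for $|s|\le3\eps$. Here the $l$-th term is formed with
\[
\mu_l:=(|\xi'|^2+|\lambda_{\vr_l}|^{2/\vr_l})^{1/2}.
\]
If $B_{lj}\ne0$, then $r_j\le\vr_l$ and so $|\lambda_{\vr_l}|\le|\lambda_{r_j}|$. Therefore
\[
\mc L_\Lambda:=(\Lambda+A,\Tr B)\colon\YY^s_\Lambda\to\XX^s\times\GG^s_\Lambda
\]
is bounded uniformly in $\Lambda$.

\begin{theorem}\label{thm:half}
Assume \eqref{eq:W}. There is $\lambda_0\ge1$ such that the following holds, with bounds uniform in $\lambda_0$-admissible $\Lambda$, for $|s|\le2\eps$.
\begin{enumerate}[(i)]
\item If $(A,B)$ is parameter-elliptic of angle $\phi$, then $\mc L_\Lambda$ is an isomorphism.
\item If $B$ is normal, then $\Tr B\colon\YY^s_\Lambda\to\GG^s_\Lambda$ has a bounded right inverse.
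\end{enumerate}
\end{theorem}

In the next two lemmas $\Lambda$ is scalar and $(A,B)$ is parameter-elliptic. Both proofs use the following observation. Consider a sequence of $n$-admissible families $\Lambda$, with $n\to\infty$, and numbers $\rho\gtrsim1$. Put $z_j:=\lambda_{r_j}\rho^{-r_j}$. After passing to a subsequence, $z_j\to\zeta_j\in\Sigma\cup\{\infty\}$ and $z_j/|z_j|$ converges. If some $\zeta_j$ is finite, then $\rho\to\infty$, and admissibility forces $\zeta_i=0$ for all $r_i>r_j$. Thus either all $\zeta_j$ are infinite, or there are $m\in\Ord$ and $\zeta\in\Sigma$ with
\begin{equation}\label{eq:regime}
\zeta_j=0\quad(r_j>m),\qquad\zeta_j=\zeta\quad(r_j=m),\qquad\zeta_j=\infty\quad(r_j<m).
\end{equation}

\begin{lemma}\label{lem:int}
There are $\lambda_0,c_0>0$ with the following property. For $\lambda_0$-admissible $\Lambda$ and $\xi\in\C^d$ with $|\Im\xi|\le c_0(1+|\Re\xi|)$, the matrix $\Lambda+A(\xi)$ is invertible and
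\[
\big|(\Lambda+A(\xi))^{-1}_{ji}\big|\lesssim\rho^{k_i-k_j}(\rho^{r_j}+|\lambda_{r_j}|)^{-1},\qquad\rho:=1+|\xi|.
\]
\end{lemma}

\begin{proof}
By homogeneity, the claim is that the matrices $\big((A_{ij}(\xi/\rho)+\delta_{ij}z_j)/(1+|z_j|)\big)_{ij}$ have uniformly bounded inverses. Otherwise there is a sequence, with $\lambda_0\to\infty$ and $c_0\to0$, along which they converge to a singular matrix. The columns of the limit with $\zeta_j=\infty$ are unimodular multiples of the corresponding unit vectors. So we must be in the case \eqref{eq:regime}. Then $\rho\to\infty$, and we may assume that $\xi/\rho$ tends to a real unit vector $e$. The remaining diagonal block of the limit is $Q_m(e,\zeta)$ times a positive diagonal matrix. It is invertible by (E), a contradiction.
\end{proof}

For a function $u$ of $x_1$ we write $D=(D_1,\xi')$ and
\[
\mc N(u):=\sum_j\Big(\sum_{|\alpha|\le k_j+r_j+1}|D^\alpha u_j|+|\lambda_{r_j}|\sum_{|\alpha|\le k_j+1}|D^\alpha u_j|\Big).
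\]

\begin{lemma}\label{lem:ode}
Let $\theta>0$ satisfy $0<n_l-\theta<\vr_l$ for all $l$. There are $\lambda_0,c,C>0$ with the following property. For $\lambda_0$-admissible $\Lambda$ and $\xi'\in\C^{d-1}$ with $|\Im\xi'|\le c|\Re\xi'|$, the decaying solutions of $(\Lambda+A(D_1,\xi'))u=0$ on $\R_+$ form a space of dimension $M$, and they satisfy
\begin{equation}\label{eq:ode}
\sup_{x_1>0}x_1^{\theta+1}\mc N(u)(x_1)\le C\sum_l\mu_l^{n_l-\theta}\,|B_l(D_1,\xi')u(0)|.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: the roots.} The polynomial $\tau\mapsto\det(\Lambda+A(\tau,\xi'))$ has degree $2M$ and leading coefficient $\det A(e_1)\ne0$. For $c\le c_0/2$, Lemma \ref{lem:int} shows that its roots satisfy
\begin{equation}\label{eq:roots}
|\Im\tau|\gtrsim1+|\tau|+|\xi'|.
\end{equation}
For $\xi'=0$ the polynomial is even, because all $r_j$ are even. By continuity, exactly $M$ roots lie in the upper half-plane for every $\xi'$ considered. By the Smith normal form, $M$ is the dimension of the space of decaying solutions.

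\textit{Step 2: splitting into layers.} Suppose that \eqref{eq:ode} fails along a sequence with $\lambda_0\to\infty$, $c\to0$ and $C\to\infty$. We suppress its index and pass to subsequences freely. We may assume that the ratios of the moduli of the $M$ roots converge in $[0,\infty]$. Group the roots whose moduli stay comparable. Splitting $u$ according to its exponents gives $u=\sum_\iota u^\iota$, where $u^\iota$ is a solution that involves only the roots in the group $\iota$. For each group let $\rho=\rho_\iota$ be the modulus of one of its roots. By \eqref{eq:roots}, $\rho\gtrsim1+|\xi'|$. Define
\[
U^\iota_j(y):=\rho^{k_j-\theta}(\rho^{r_j}+|\lambda_{r_j}|)\,u^\iota_j(y/\rho),\qquad\|U^\iota\|:=\sum_{i<M}|D_1^iU^\iota(0)|.
\]
The function $U^\iota$ solves a scalar differential equation of order at most $M$. By \eqref{eq:roots}, the roots of this equation stay in a compact subset of the open upper half-plane. So all derivatives of $U^\iota$ are $O(\|U^\iota\|e^{-c_1y})$ for some $c_1>0$, and
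\[
\mc N(u^\iota)(x_1)\lesssim\|U^\iota\|\,\rho^{\theta+1}e^{-c_1\rho x_1}\lesssim\|U^\iota\|\,x_1^{-\theta-1}.
\]
Normalise $u$ so that $\sum_\iota\|U^\iota\|=1$. Then the left-hand side of \eqref{eq:ode} is bounded, and hence
\begin{equation}\label{eq:bczero}
\mu_l^{n_l-\theta}B_lu(0)\to0\qquad\text{for all }l.
\end{equation}
Moreover, we may assume that each $U^\iota$ converges, with all its derivatives, to a decaying function. We will show that all these limits vanish, which contradicts the normalisation.

\textit{Step 3: the layers decouple.} Fix $\iota$ and let $z_j=\lambda_{r_j}\rho^{-r_j}$. By homogeneity,
\begin{gather}
\sum_j\big(A_{ij}(D_1,\xi'/\rho)+\delta_{ij}z_j\big)\frac{U^\iota_j}{1+|z_j|}=0,\label{eq:scaledODE}\\
\mu_l^{n_l-\theta}B_lu^\iota(0)=\Big(\frac{\mu_l}\rho\Big)^{n_l-\theta}\sum_{j:\,r_j\le\vr_l}\frac{B_{lj}(D_1,\xi'/\rho)U^\iota_j(0)}{1+|z_j|}.\label{eq:scaledBC}
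\end{gather}
We may assume that $\mu_l/\rho$ converges in $[0,\infty]$. If $\mu_l/\rho\to0$, then \eqref{eq:scaledBC} tends to zero because $n_l-\theta>0$. If $\mu_l/\rho\to\infty$, then $\mu_l\eqsim|\lambda_{\vr_l}|^{1/\vr_l}$. For $r_j\le\vr_l$, admissibility and $\rho\gtrsim1$ then give
\[
|z_j|\gtrsim|\lambda_{\vr_l}|\rho^{-\vr_l}\eqsim(\mu_l/\rho)^{\vr_l}.
\]
So \eqref{eq:scaledBC} tends to zero because $n_l-\theta<\vr_l$. For each $l$, at most one group has $\rho\eqsim\mu_l$. By \eqref{eq:bczero}, the sum in \eqref{eq:scaledBC} tends to zero for that group.

\textit{Step 4: the limit problems.} Let $U$ be the limit of $U^\iota$, and let $\eta\in\R^{d-1}$ be the limit of $\xi'/\rho$. If all $\zeta_j$ are infinite, then \eqref{eq:scaledODE} gives $U=0$. Otherwise \eqref{eq:regime} holds, and $v:=(U_j/(1+|\zeta_j|))_{r_j\ge m}$ is a decaying solution of $Q_m(D_1,\eta,\zeta)v=0$. There are three cases.
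\begin{itemize}
\item If $\eta\ne0$, then $\mu_l\eqsim\rho$ whenever $\vr_l\ge m$. By Step 3 and (LS)(a), $v=0$.
\item If $\eta=0$ and $\zeta\ne0$, then $\mu_l\eqsim\rho$ whenever $\vr_l=m$. By Step 3 and (LS)(b), $v=0$.
\item If $\eta=0$ and $\zeta=0$, then $\det Q_m(\tau,0,0)$ is a non-zero multiple of a power of $\tau$. So $v$ is a decaying polynomial, and $v=0$.
\end{itemize}
The limit of \eqref{eq:scaledODE} for the rows with $r_i<m$ now gives $U_i=0$. Hence $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
\textit{Proof of (i).} Apply Lemma \ref{lem:ode} with $\theta=\vt\pm3\eps$. For each $l$ there is a unique decaying solution $P_l(x_1,\xi')$ with $B_{l'}P_l(0,\xi')=\delta_{ll'}$ for all $l'$. Every decaying solution has the form $\oint e^{\ii\tau x_1}(\Lambda+A(\tau,\xi'))^{-1}q(\tau)\dd\tau$, with a vector polynomial $q$ and a contour around the upper roots. Thus there are local bases of solutions that are holomorphic in $\xi'$. By Cramer's rule, $P_l$ is holomorphic in $\xi'$. We use Cauchy's estimates on polydiscs of radius comparable to $|\xi'|$, and take geometric means of the two instances of \eqref{eq:ode}. This gives, for real $\xi'$,
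\begin{equation}\label{eq:kernel}
|\xi'|^{|\beta|}\,\mc N(\pa^\beta_{\xi'}P_l)(x_1)\lesssim x_1^{-\theta-1}\mu_l^{n_l-\theta},\qquad|\theta-\vt|\le3\eps,\quad|\beta|\le d.
\end{equation}
For diagonal parameters these symbols are defined entrywise. Let $u=P_l(x_1,D')g_l$. Apply Lemma \ref{lem:poisson} with $(\vt+1-s,\sigma_l+s)$ in place of $(\theta,\sigma)$, and use \eqref{eq:emb}. We get
\begin{equation}\label{eq:Pbound}
\|u\|_{\YY^s_\Lambda}\lesssim\sum_j\big(\|u_j\|_{k_j+r_j+1,\vt+1-s}+\|\lambda_{r_j}u_j\|_{k_j+1,\vt+1-s}\big)\lesssim\tn{g_l}_{\sigma_l+s}.
\end{equation}
The relations $(\Lambda+A)u=0$ and $\Tr B_{l'}u=\delta_{ll'}g_l$ are clear if $\hat g_l\in C_c^\infty$, and they extend by density.

Given $(f,g)\in\XX^s\times\GG^s_\Lambda$, let $v$ be the restriction of $(\Lambda+A(D))^{-1}\mc Ef$ to $\Rh$. By Lemma \ref{lem:int}, Cauchy's estimates and the multiplier property of $F^s_\vt$, we have $\|v\|_{\YY^s_\Lambda}\lesssim\|f\|_{\XX^s}$. Hence
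\[
\mc G_\Lambda(f,g):=v+\sum_lP_l(x_1,D')(g_l-\Tr B_lv)
\]
is a uniformly bounded right inverse of $\mc L_\Lambda$.

Now let $u$ be the restriction of a Schwartz function, and put $w=u-\mc G_\Lambda\mc L_\Lambda u$. Since $\mc E$ is also bounded on unweighted $L^2$-Sobolev spaces of high order, we may take the partial Fourier transform of $w$. For almost every $\xi'$ it is a square integrable solution of the ordinary differential equation, with zero boundary data. By \eqref{eq:ode}, $w=0$. By density, $\mc G_\Lambda$ is also a left inverse.

\textit{Proof of (ii).} Fix $m\in\Ord$, and let $l,l'$ run over the indices with $\vr_l=\vr_{l'}=m$. Write $\mu$ for the common value of the $\mu_l$. By normality, there are $v_l\in C_c^\infty([0,\infty);\C^N)$ that have only components with $r_j=m$ and satisfy $B_{l'}(D_1,0)v_l(0)=\delta_{ll'}$. For large $T$, the matrix $\mc B(\eta)=(B_{l'}(D_1,\eta)v_l(0))_{l'l}$ is invertible for $|\eta|\le1/T$. Put
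\[
\tilde P_{l,j}(x_1,\xi'):=(T\mu)^{n_l-k_j-m}\sum_{l'}v_{l',j}(T\mu x_1)\,\big[\mc B(\xi'/(T\mu))^{-1}\big]_{l'l}.
\]
Then $B_{l'}\tilde P_l(0,\xi')=\delta_{ll'}$. The symbol $\tilde P_l$ satisfies \eqref{eq:kernel}, and hence \eqref{eq:Pbound}. So the boundary conditions with $\vr_l=m$ can be solved by using only components with $r_j=m$. These components do not enter the conditions with $\vr_l<m$. Treating the values $m\in\Ord$ in increasing order, and using the uniform boundedness of $\Tr B$, we obtain a right inverse.
\end{proof}

\section{Resolvent estimates on domains}\label{sec:dom}

We return to the operators $A$ and $B$ on $\OO$. A single parameter $\lambda$ is identified with the family $\lambda_m=\lambda$.

\begin{theorem}\label{thm:dom}
Assume \eqref{eq:W}. There is $\lambda_0\ge1$ such that both assertions of Theorem \ref{thm:half} hold on $\OO$ for $|s|\le2\eps$, uniformly in parameters $\lambda\in\Sigma$ with $|\lambda|\ge\lambda_0$.
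\end{theorem}

We localise as in \cite{AV64}, but we first dilate. This makes the perturbation small in all the norms that we use. Let $x_0=0$ be a boundary point with inner normal $e_1$, and let $0<R\le1$. The substitution
\begin{equation}\label{eq:scale}
u_j(Ry)=R^{k_j+r_j}U_j(y),\qquad f_i(Ry)=R^{k_i}F_i(y),\qquad g_l(Ry)=R^{n_l}G_l(y)
\end{equation}
turns $\mc L_\lambda u=(f,g)$ into $(\Lambda+A^R)U=F$, $\Tr B^RU=G$, where $\lambda_m=R^m\lambda$. A coefficient $b(x)$ of $A$ or $B$ becomes $b(Ry)$ if it belongs to the principal part. Otherwise it becomes $R^ib(Ry)$ with $i\ge1$. If $b\in\mc C^\tau$ and $\alpha\ne0$, then on bounded sets
\begin{equation}\label{eq:coeff}
|b(Ry)-b(0)|\lesssim R^{\min\{\tau,1\}},\qquad|\pa^\alpha_y[b(Ry)]|\lesssim R^{\min\{\tau,1\}}\delta(y)^{-(|\alpha|-\tau)_+},
\end{equation}
where $\delta$ refers to the dilated domain.

\begin{proof}[Proof of Theorem \ref{thm:dom}]
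\textit{Step 1: local problems.} Let $A^0$ and $B^0$ be the principal parts at $x_0$. Take a cut-off function $\chi$ that equals $1$ on the unit ball. On the special domain $\OO_R$ consider the operators $A^0+\chi(A^R-A^0)$ and $B^0+\chi(B^R-B^0)$. Transform them to $\Rh$ by the map $\Phi$ that belongs to $\OO_R$. We use \eqref{eq:hR}, \eqref{eq:coeff}, Lemmas \ref{lem:mult} and \ref{lem:pull}, and interpolation from integer orders. They show that, as $R\downarrow0$, the transformed entries converge to $A^0_{ij}$ and $B^0_{lj}$ in all operator norms listed in Section \ref{subsec:frac}. Hence the transformed problem differs from the model problem by an operator whose norm from $\YY^s_\Lambda$ to $\XX^s\times\GG^s_\Lambda$ tends to zero, uniformly in admissible $\Lambda$.

Fix $R$ so small that a Neumann series applies to Theorem \ref{thm:half}. The family $(R^m\lambda)_m$ is admissible for large $|\lambda|$. Undoing the dilation costs only a constant that depends on $R$. We obtain a problem that agrees with $\mc L_\lambda$ near $x_0$ and is uniformly invertible for large $|\lambda|$. For $x_0\in\OO$ we argue in the same way on the unweighted spaces $H^{s,p}(\R^d)=F^s_{1/p}$, using only Lemma \ref{lem:int}.

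\textit{Step 2: commutators.} Let $\chi\in C_c^\infty(\R^d)$ and $|\lambda|\ge\lambda_0$, and put $\bar m=\max\Ord$. Commuting with $\chi$ lowers the order of each entry of $A$ and $B$ by one. By \eqref{eq:young},
\[
\|[A,\chi]u\|_{\XX^s}\lesssim\sum_j\|u_j\|_{k_j+r_j-1+s}\lesssim\lambda_0^{-1/\bar m}\|u\|_{\YY^s_\lambda}.
\]
The operator $\Tr[B,\chi]$ is uniformly bounded from $\YY^s_\lambda$ to $\GG^{s+\eps}_\lambda$. By Lemma \ref{lem:trace} and \eqref{eq:gain}, applied in the charts,
\[
\|\Tr[B,\chi]u\|_{\GG^s_\lambda}\lesssim\lambda_0^{-\eps/\bar m}\|u\|_{\YY^s_\lambda}.
\]

\textit{Step 3: gluing.} Cover $\overline\OO$ by finitely many neighbourhoods from Step 1, with local problems $\mc L^n_\lambda$. Take a subordinate partition with $\sum\chi_n^2=1$, and put $\mc G=\sum_n\chi_n(\mc L^n_\lambda)^{-1}\chi_n$. Then
\[
\mc L_\lambda\mc G=\mathrm{id}+\sum_n[\mc L_\lambda,\chi_n](\mc L^n_\lambda)^{-1}\chi_n,\qquad\mc G\mc L_\lambda=\mathrm{id}+\sum_n\chi_n(\mc L^n_\lambda)^{-1}[\chi_n,\mc L_\lambda].
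\]
By Step 2, both sums have norm at most $\frac12$ if $\lambda_0$ is large. This proves (i).

For (ii) we omit the interior equation. The Neumann series in Step 1 then gives local right inverses of $\Tr B$, and the first identity in Step 3 gives a global one.
\end{proof}

\section{The $\Hinf$-calculus}\label{sec:calc}

\begin{theorem}\label{thm:calc}
Let $(A,B)$ be parameter-elliptic of angle $\phi$ and assume \eqref{eq:W}. For large $\omega$, the operator $\omega+A_B$ is sectorial of angle less than $\phi$ and has a bounded $\Hinf$-calculus of angle at most $\phi$.
\end{theorem}

By Lemma \ref{lem:count}, Theorem \ref{thm:dom} applies to $(A,B)$ and to all its truncations. Choose $\omega$ large enough for all of them, and replace $A$ by $\omega+A$. Let $G(\lambda):=(\lambda+A_B)^{-1}$ for $\lambda\in\Sigma$. For $|s|\le2\eps$, the families
\begin{equation}\label{eq:Rbdd}
(1+|\lambda|)G(\lambda)\colon\XX^s\to\XX^s,\qquad G(\lambda)\colon\XX^s\to\YY^s\qquad(\lambda\in\Sigma)
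\end{equation}
are $R$-bounded. They are consistent for different $s$, by uniqueness in $\YY^{-2\eps}$. Since $\Sigma$ is closed and $\XX$ is reflexive, $A_B$ is sectorial of angle less than $\phi$.

Write $\Ord=\{m_1>\dots>m_K\}$. Let $E_\kappa$ be the projection onto the components with $r_j\ge m_\kappa$, with $E_0=0$, and let $E_\kappa^\perp=\mathrm{id}-E_\kappa$. The next lemma describes the resolvent between two consecutive scales.

\begin{lemma}\label{lem:plateau}
For $0\le\kappa\le K$ there are operators $\Pi_\kappa\in\mc L(\XX^s)$ and $\Pi'_\kappa\in\mc L(\YY^s,\XX^s)$, independent of $\lambda$ and of $|s|\le2\eps$, such that
\begin{equation}\label{eq:plateau}
\lambda G(\lambda)-\Pi_\kappa=(\mathrm{id}-\Pi_\kappa)\,\lambda E_\kappa G(\lambda)+\Pi'_\kappa E_\kappa^\perp G(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Given $f\in\XX^s$ and $h\in\prod_lW^{n_l+s}$, let $w=E_\kappa w\in\YY^s$ be the unique solution of the truncated stationary problem
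\[
E_\kappa Aw=E_\kappa f,\qquad\Tr B_lw=\Tr h_l\quad(\vr_l\ge m_\kappa).
\]
For $\kappa=0$ we take $w=0$. Put $\mc T(f,h):=E_\kappa^\perp(f-Aw)$. This defines a bounded operator into $\XX^s$.

If $u=G(\lambda)f$, then $w=E_\kappa u$ is the solution for the data
\[
\tilde f=f-\lambda E_\kappa u-AE_\kappa^\perp u,\qquad h=-BE_\kappa^\perp u.
\]
Moreover, $\mc T(\tilde f,h)=E_\kappa^\perp(f-Au)=\lambda E_\kappa^\perp u$. Adding $\lambda E_\kappa u$ to both sides gives \eqref{eq:plateau}, with $\Pi_\kappa f=\mc T(f,0)$ and $\Pi'_\kappa v=-\mc T(Av,Bv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:calc}]
Put $\mc Z^s:=\prod_jZ^{k_j+s}$. The maps $\mc I\colon\XX^s\to\mc Z^s$ and $\mc P\colon\mc Z^s\to\XX^s$ act componentwise.

\textit{Step 1: decay away from the scales.} Let $s=\pm\eps$ and $|\lambda|\ge1$. By \eqref{eq:Rbdd} and \eqref{eq:young}, the following families are $R$-bounded:
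\begin{align*}
|\lambda|^{-\eps/m_\kappa}\,\lambda E_\kappa G(\lambda)&\colon\XX^{s-\eps}\to\XX^s&&(\kappa\geq1),\\
|\lambda|^{\eps/m_{\kappa+1}}\,E_\kappa^\perp G(\lambda)&\colon\XX^{s+\eps}\to\YY^s&&(\kappa<K).
\end{align*}
For the first we use \eqref{eq:young} with $t=\eps$ and $r=r_j\ge m_\kappa$. For the second we use it with $t=r_j-\eps$ and $r=r_j\le m_{\kappa+1}$. Put
\[
c_\kappa(\lambda,\nu):=\big(2^{-\nu}|\lambda|^{1/m_\kappa}\big)^\eps+\big(2^\nu|\lambda|^{-1/m_{\kappa+1}}\big)^\eps,
\]
where the first term is omitted for $\kappa=0$ and the second for $\kappa=K$. By \eqref{eq:plateau} and \eqref{eq:RS}, the family
\begin{equation}\label{eq:family}
c_\kappa(\lambda,\nu)^{-1}\,(\lambda G(\lambda)-\Pi_\kappa)\mc PS_\nu\colon\mc Z^s\to\XX^s\qquad(\lambda\in\Sigma,\ |\lambda|\ge1,\ \nu\in\N_0)
\end{equation}
is $R$-bounded.

\textit{Step 2: the Dunford integral at one frequency.} Let $\psi$ be holomorphic on $\{|\arg z|<\phi'\}$ for some $\phi'>\phi$, with $\|\psi\|_\infty\le1$ and with decay at $0$ and $\infty$. Let $\Gamma$ be the positively oriented boundary of $\{|\arg z|<\phi\}$. Then
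\[
\psi(A_B)=\frac1{2\pi\ii}\int_\Gamma\psi(z)\,\lambda G(\lambda)\,\frac{\dd z}z,\qquad\lambda=-z.
\]
The part with $|z|\le1$ is bounded on $\XX$ by \eqref{eq:Rbdd}. Call the remaining part $\Psi$. For fixed $\nu$, split its contour into the pieces
\[
\Gamma_{\kappa,\nu}:=\{z\in\Gamma:2^{\nu m_{\kappa+1}}\le|z|\le2^{\nu m_\kappa}\},\qquad0\le\kappa\le K.
\]
Here the upper bound is $\infty$ for $\kappa=0$, and the lower bound is $1$ for $\kappa=K$. We obtain
\[
\Psi\mc PS_\nu=\sum_\kappa\frac1{2\pi\ii}\int_{\Gamma_{\kappa,\nu}}\psi(z)(\lambda G(\lambda)-\Pi_\kappa)\mc PS_\nu\frac{\dd z}z+\sum_\kappa\Big(\frac1{2\pi\ii}\int_{\Gamma_{\kappa,\nu}}\psi(z)\frac{\dd z}z\Big)\Pi_\kappa\mc PS_\nu.
\]
The integrals $\int_{\Gamma_{\kappa,\nu}}c_\kappa(\lambda,\nu)\,|\mathrm dz|/|z|$ are bounded uniformly in $\nu$. So each term in the first sum lies in a fixed multiple of the closed absolutely convex hull of \eqref{eq:family}. By Cauchy's theorem, each scalar integral in the second sum equals an integral over at most two circular arcs. It is therefore bounded uniformly in $\nu$. Consequently, with $\tilde\Psi:=\mc I\Psi\mc P$, the family $\{\tilde\Psi S_\nu\}_\nu$ is $R$-bounded on $\mc Z^{\eps}$ and on $\mc Z^{-\eps}$. The bound does not depend on $\psi$.

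\textit{Step 3: summation.} For $i\in\Z$ choose $s=\pm\eps$ with $is=\eps|i|$. Then
\[
S_{\nu+i}\tilde\Psi S_\nu=2^{-\eps|i|}\,\big(2^{(\nu+i)s}S_{\nu+i}\big)\,\big(\tilde\Psi S_\nu\big)\,\big(2^{-\nu s}\tilde S_\nu\big).
\]
By \eqref{eq:RS} and Step 2, the family of these operators, indexed by $\nu$, has $R$-bound $\lesssim2^{-\eps|i|}$ on $\mc Z^0$. Using \eqref{eq:LP} twice, we get
\[
\|\tilde\Psi F\|_{\mc Z^0}\lesssim\sum_{i\in\Z}\E\Big\|\sum_\nu\mathfrak r_\nu S_{\nu+i}\tilde\Psi S_\nu\,\tilde S_\nu F\Big\|_{\mc Z^0}\lesssim\sum_{i\in\Z}2^{-\eps|i|}\|F\|_{\mc Z^0}.
\]
Thus $\Psi=\mc P\tilde\Psi\mc I$ is bounded on $\XX$, independently of $\psi$.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

\begin{theorem}\label{thm:nec}
Let $B$ be normal. Suppose that $\lambda+A_B$ is invertible and $\|\lambda(\lambda+A_B)^{-1}\|\le C$ for all large $\lambda\in\Sigma$. Then \eqref{eq:W} holds and $(A,B)$ is parameter-elliptic of angle $\phi$.
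\end{theorem}

Step 1 below rests on the obstruction found in \cite{DD11}. The other steps follow the classical approach of \cite{Ag62}; see also \cite{DF12}.

\begin{proof}
\textit{Step 1: the weight.} Since $\vt\notin\N$, we have $\sigma_l\ne\vr_l$. Suppose that $\sigma_l>\vr_l$. The operator $B_l$ maps $\XX$ into $W^{n_l-\vr_l}$, and $n_l-\vr_l>\vt$. So $\Tr B_l$ is bounded on $\XX$. It is non-zero by normality, and it vanishes on $D(A_B)$. But $D(A_B)$ is dense, because $\XX$ is reflexive. This contradiction proves \eqref{eq:W}.

\textit{Step 2: inhomogeneous data.} By the open mapping theorem, the graph norm of $A_B$ is equivalent to the norm of $\YY$. Hence $\|u\|_\YY\lesssim\|(\lambda+A)u\|_\XX$ for $u\in D(A_B)$ and large $\lambda\in\Sigma$. For general $u\in\YY$ we subtract a lifting of $\Tr Bu$, given by Theorem \ref{thm:dom}(ii). This yields
\begin{equation}\label{eq:apriori}
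\|u\|_\YY\lesssim\|(\lambda+A)u\|_\XX+\|\Tr Bu\|_{\GG^0_\lambda}.
\end{equation}

\textit{Step 3: blow-up.} Let $x_0=0$ be a boundary point with inner normal $e_1$, and freeze $A^0$ and $B^0$ at $x_0$. Let $m\in\Ord$ and $z\in\Sigma\setminus\{0\}$. Take $V\in C_c^\infty(\R^d;\C^N)$ with $V_j=0$ for $r_j<m$, and put $G_l^0:=B_l^0V(0,\cdot)$. We claim that, with norms on $\Rh$ and $\R^{d-1}$,
\begin{equation}\label{eq:limit}
\begin{aligned}
\sum_j\sum_{|\alpha|=k_j+r_j}\|\pa^\alpha V_j\|_0\lesssim{}&\sum_{r_i\ge m}\|(Q_m(D,z)V)_i\|_{k_i}\\
&+\sum_{\vr_l\ge m}|G^0_l|_{\dot B^{\sigma_l}_{pp}}+\sum_{\vr_l=m}|z|^{\sigma_l/m}\|G^0_l\|_{L^p}.
\end{aligned}
\end{equation}
The constant does not depend on $V$ or $z$. So the estimate also holds for $z=0$.

Let $\lambda=zR^{-m}$. The scaled parameters are $\lambda_r=zR^{r-m}$ for $r\in\Ord$. As $R\downarrow0$, they tend to $0$ for $r>m$ and to infinity for $r<m$. Define
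\[
U_j:=V_j\quad(r_j\ge m),\qquad U_j:=-\lambda_{r_j}^{-1}(A^0V)_j\quad(r_j<m).
\]
Insert the function $u$ from \eqref{eq:scale} into \eqref{eq:apriori}, and divide by $R^{\vt+(d-1)/p}$. In the limit, the left-hand side dominates that of \eqref{eq:limit}. The first term on the right is at most a constant times $\sum_i\|F_i\|_{W^{k_i}(\OO_R)}$, where $F=(\Lambda+A^R)U$. By \eqref{eq:coeff}, Lemma \ref{lem:mult} and the choice of $U$, this converges to the first term on the right of \eqref{eq:limit}.

Let $G_l(y')$ be the value of $B^R_lU$ at $(h_R(y'),y')$. By Lemma \ref{lem:trace} and \eqref{eq:besov}, the boundary term is at most a constant times
\[
\sum_l\Big(|G_l|_{\dot B^{\sigma_l}_{pp}}+|\lambda_{\vr_l}|^{\sigma_l/\vr_l}\|G_l\|_{L^p}\Big).
\]
The functions $G_l$ are supported in a fixed ball. By (H2), (H3) and \eqref{eq:hR}, $G_l\to G^0_l$ in $C^{\sigma'}$ for some $\sigma'>\sigma_l$. If $\vr_l<m$, then $B_l$ acts only on components with $r_j\le\vr_l$, and so $\|G_l\|_{C^{\sigma'}}\lesssim|\lambda_{\vr_l}|^{-1}$. As $\sigma_l<\vr_l$, these $l$ do not contribute in the limit. This proves \eqref{eq:limit}. At an interior point the same argument gives \eqref{eq:limit} on $\R^d$, without weight and boundary terms.

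\textit{Step 4: condition (E).} Suppose that $Q_m(\xi,z)v=0$ with $\xi\ne0$ and $v\ne0$. Take $V=\chi(y/L)e^{\ii\xi\cdot y}v$ with $0\ne\chi\in C_c^\infty(\Rh)$. The boundary terms in \eqref{eq:limit} vanish. Every term of $Q_m(D,z)V$ contains a derivative of $\chi(\cdot/L)$. So the right-hand side is $O(L^{-1})$ times the left-hand side as $L\to\infty$. This is impossible.

\textit{Step 5: condition (LS).} Suppose that $v\ne0$ violates (LS)(a) or (LS)(b). It is an exponential polynomial that decays exponentially. Take $V=\chi(y/L)e^{\ii\eta\cdot y'}v(y_1)$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ near $0$. The left-hand side of \eqref{eq:limit} is $\gtrsim L^{(d-1)/p}$. On the right, all terms that contain a derivative of $\chi(\cdot/L)$ are $O(L^{-1+(d-1)/p})$. In case (a) there are no other terms. In case (b) there remain the terms with $\vr_l>m$, which are
\[
|B^0_lv(0)|\,|\chi(0,\cdot/L)|_{\dot B^{\sigma_l}_{pp}}=O(L^{-\sigma_l+(d-1)/p}).
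\]
Letting $L\to\infty$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (i). Theorem \ref{thm:nec} shows that (i) implies (iii). Assume (iii). By Theorem \ref{thm:calc}, (i) holds, and hence it also holds for some angle $\phi'<\phi$. By Theorem \ref{thm:nec}, $(A,B)$ is parameter-elliptic of angle $\phi'$. Theorem \ref{thm:calc} with $\phi'$ now gives (ii).
\end{proof}

\section{Compatibility conditions, maximal regularity and examples}\label{sec:appl}

\subsection{Ground spaces with compatibility conditions}
To prove Theorem \ref{thm:compat}, we replace each boundary operator that violates \eqref{eq:W} by one of higher order. The space $\XX_B$ is then an invariant subspace for the new problem.

\begin{proof}[Proof of Theorem \ref{thm:compat}]
Let $\bar m=\max\Ord$ and
\[
T:=\Big(-\sum_i\big(\pa_i-\nn_i(\nn\cdot\nabla)\big)^2\Big)^{\bar m/2}.
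\]
This operator is tangential: $\Tr Th=(-\Delta_{\pa\OO})^{\bar m/2}\Tr h$ for $h\in W^k(\OO)$ with $\bar m+\vt<k\le\bar k$. For each $l$ let $i_l\in\N_0$ be the integer with $0<\sigma_l-i_l\vr_l<\vr_l$. If $i_l\ge1$, then $\vr_l=\bar m$ by assumption, and $\vs>\sigma_l>\bar m$. Define
\[
B_l^{(0)}:=B_l,\qquad B_l^{(i+1)}:=TB_l^{(i)}-B_l^{(i)}A\quad(i<i_l),\qquad\tilde B_l:=B_l^{(i_l)}.
\]

\textit{Step 1: Theorem \ref{thm:main} applies to $(A,\tilde B)$.} By induction, $B_l^{(i)}$ satisfies \eqref{eq:orders} with $n_l-i\bar m$ in place of $n_l$. We keep the same $\vr_l$. The coefficients of $B_l^{(i+1)}$ are sums of products of three kinds of factors:
\begin{itemize}
\item at most $\bar m$ derivatives of coefficients of $B_l^{(i)}$;
\item at most $\bar m-1$ derivatives of $\nn$;
\item at most $k_j+r_j-n_l+i\bar m$ derivatives of coefficients of $A_{jj'}$.
\end{itemize}
By (H2), (H3) and induction, they lie in $\mc C^\tau$ for some $\tau>\sigma_l-(i+1)\bar m$. Hence $(A,\tilde B)$ satisfies (H1)--(H3) and \eqref{eq:W}.

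Only the entries $B^{(i)}_{lj}$ with $r_j=\bar m$ contribute to the principal part of $B_l^{(i)}A$. Therefore, on solutions of $Q_m(x,D_1,\eta,z)v=0$, the principal part of $B_l^{(i+1)}$ equals that of $B_l^{(i)}$ multiplied by $|\eta|^{\bar m}+z\mathbf 1_{\{m=\bar m\}}$. This factor is non-zero in all cases of (LS) in which $B_l$ occurs. So $(A,\tilde B)$ is parameter-elliptic, and $\tilde B$ is normal by Lemma \ref{lem:count}. Thus $\omega+A_{\tilde B}$ has a bounded $\Hinf$-calculus of angle $\phi'<\phi$ for large $\omega$.

\textit{Step 2: the invariant subspace.} Since $T$ is tangential, the recursion shows that
\[
\XX_B=\{f\in\XX:\Tr B_l^{(i)}f=0\text{ for all $l$ and }i<i_l\}.
\]
For $u\in\YY$, $f=(\lambda+A)u$ and $i<i_l$ we have
\begin{equation}\label{eq:rec}
\Tr B_l^{(i+1)}u=\big(\lambda+(-\Delta_{\pa\OO})^{\bar m/2}\big)\Tr B_l^{(i)}u-\Tr B_l^{(i)}f.
\end{equation}
Here $\Tr B_l^{(i)}u\in W^{\bar m,p}(\pa\OO)$. For $\lambda\notin(-\infty,0]$, the operator $\lambda+(-\Delta_{\pa\OO})^{\bar m/2}$ is injective on this space. Indeed, it is a product of factors $-\Delta_{\pa\OO}-\zeta$ with $\zeta\notin[0,\infty)$, and the eigenvalues of $-\Delta_{\pa\OO}$ are non-negative.

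Let $f\in\XX_B$. If $\Tr\tilde Bu=0$, then downward induction in \eqref{eq:rec} gives $\Tr B_l^{(i)}u=0$ for all $i\le i_l$. So $u\in\XX_B$ and $\Tr Bu=0$. Conversely, if $\Tr Bu=0$, then upward induction gives $\Tr\tilde Bu=0$. Hence the closed subspace $\XX_B$ is invariant under the resolvents of $\omega+A_{\tilde B}$, and the parts of $A_B$ and $A_{\tilde B}$ in $\XX_B$ coincide. The calculus restricts to $\XX_B$.
\end{proof}

\subsection{Maximal regularity}

\begin{corollary}\label{cor:MR}
Assume \textup{(H1)--(H3)} and \eqref{eq:W}, and let $(A,B)$ be parameter-elliptic of angle $\frac\pi2$. Let $q\in(1,\infty)$, $I=(0,T)$ with $T<\infty$, and $v(t)=|t|^\beta$ with $\beta\in(-1,q-1)$. Suppose that
\begin{gather*}
f\in L^q(I,v;\XX),\qquad u_0\in(\XX,D(A_B))_{1-\frac{1+\beta}q,q},\qquad g_l=\Tr h_l,\\
h_l\in W^{1,q}(I,v;W^{n_l-\vr_l}(\OO))\cap L^q(I,v;W^{n_l}(\OO)),\qquad h_l(0)=0.
\end{gather*}
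Then \eqref{eq:intro} has a unique solution $u\in W^{1,q}(I,v;\XX)\cap L^q(I,v;\YY)$. It depends continuously on $f$, $u_0$ and $(h_l)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, $(A,B)$ is parameter-elliptic of some angle $\phi<\frac\pi2$. For $g=0$ the assertion is a standard consequence of $R$-sectoriality \cite[Chapter 17]{HNVW24}. This also gives uniqueness. It remains to treat $f=0$ and $u_0=0$. After multiplication by $e^{-\omega t}$ we may replace $A$ by $\omega+A$.

For $F\in\prod_lZ^{n_l-\vr_l}$ and $\lambda\in\Sigma$, let $\mc U(\lambda)F$ be the solution of
\[
(\lambda+A)u=0,\qquad\Tr B_lu=\Tr\mc P(\lambda+\langle D\rangle^{\vr_l})^{-1}F_l.
\]
By Theorem \ref{thm:dom}, $\mc U(\lambda)$ is $R$-bounded with values in $\YY$, and $\lambda\mc U(\lambda)$ is $R$-bounded with values in $\XX$. Both families are holomorphic in the interior of $\Sigma$. By Cauchy's formula, their restrictions to $\ii\R$ satisfy the $R$-bounded Mihlin condition. They are therefore Fourier multipliers on $L^q(\R,v)$ by \cite{FHL20}. These multipliers preserve supports in $[0,\infty)$, since the symbols are bounded and holomorphic in the right half-plane. Extend $h_l$ to $\R$, by zero for $t<0$, and apply the multipliers to $F_l=(\pa_t+\langle D\rangle^{\vr_l})\mc Ih_l$. This gives the solution.
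\end{proof}

Traces of intersection spaces of this kind are described in \cite{DR25} in terms of Triebel--Lizorkin and Besov spaces.

\subsection{Examples}

\begin{example}[Strongly elliptic systems with different orders]
Let $t_j\in\N$, $k\ge\max_jt_j$, $r_j=2t_j$ and $k_j=k-t_j$. Then \eqref{eq:orders} reads $\ord A_{ij}\le t_i+t_j$. Suppose that $\Re\langle A^0(x,\xi)v,v\rangle>0$ for $x\in\overline\OO$, $\xi\ne0$ and $v\ne0$. Impose the Dirichlet conditions $\pa_\nn^iu_j=0$ for $0\le i<t_j$. These have $n_l=k+t_j-i$ and $\vr_l=2t_j$.

Condition (E) with $\phi=\frac\pi2$ is immediate. For (LS)(a), extend $v$ by zero, multiply the equation by $\bar v$, and use Plancherel's theorem. For (LS)(b), put $w_j=D_1^{t_j}v_j$ and $a=(A^0_{ij}(x,e_1))_{r_i,r_j\ge m}$. The equations with $r_i>m$ give $(aw)_i=0$. Multiply the equations with $r_i=m$ by $\bar v_i$ and integrate by parts. This gives
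\[
\int_0^\infty\langle aw,w\rangle\dd x_1+z\sum_{r_i=m}\|v_i\|_{L^2}^2=0.
\]
So $w=0$, and hence $v=0$. Under (H1)--(H3), $-A_B$ therefore generates an analytic semigroup on $\prod_jW^{k-t_j,p}(\OO,w_\gamma)$ if and only if
\[
k-\min_jt_j<\frac{\gamma+1}p<k+1.
\]
In that case $\omega+A_B$ has a bounded $\Hinf$-calculus for large $\omega$.
\end{example}

\begin{example}[The structurally damped plate]
Let $b>0$ and $k\ge2$, and consider
\[
A=\begin{pmatrix}0&-1\\\Delta^2&-b\Delta\end{pmatrix},\qquad Bu=(u_1,\pa_\nn u_1).
\]
Here $(k_1,k_2)=(k,k-2)$, $r_1=r_2=2$ and $(n_1,n_2)=(k+2,k+1)$. We have $\det(z+A(\xi))=(z+\alpha_+|\xi|^2)(z+\alpha_-|\xi|^2)$, where $\alpha_\pm$ are the roots of $\alpha^2-b\alpha+1$. So (E) holds for $\phi>|\arg\alpha_\pm|$. For a decaying solution in (LS), $v_2=zv_1$, and $v_1$ solves a second-order equation with zero Cauchy data. So (LS) holds as well.

Write $\gamma=\gamma_0+kp$. Then \eqref{eq:W} becomes $-1<\gamma_0<p-1$. For such $\gamma_0$ and $\vs=1+\kappa$, (H2) becomes $\gamma_0>(1-\kappa)p-1$. These are the hypotheses under which \cite{DR26} proves $R$-sectoriality on bounded domains.
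\end{example}

\begin{example}[The clamped thermoelastic plate]
Let $k\ge2$, and consider
\[
A=\begin{pmatrix}0&-1&0\\\Delta^2&0&\Delta\\0&-\Delta&-\Delta\end{pmatrix},\qquad Bu=(u_1,\pa_\nn u_1,u_3).
\]
Here $(k_j)=(k,k-2,k-2)$, all $r_j=2$, and $(n_l)=(k+2,k+1,k)$. For $|\xi|=1$ we have $\det(z+A(\xi))=z^3+z^2+2z+1$, which has no zeros with $\Re z\ge0$. For (LS), put $L=D_1^2+|\eta|^2$. The energy identity reads
\[
\Re z\,\big(\|Lv_1\|^2+\|v_2\|^2+\|v_3\|^2\big)+\langle Lv_3,v_3\rangle=0.
\]
It gives $v_3=0$. The equations then give $Lv_2=0$, hence $v_2=0$, and finally $L^2v_1=0$, hence $v_1=0$. So the problem is parameter-elliptic of angle $\frac\pi2$.

Condition \eqref{eq:W} reads $k<\vt<k$. By Theorem \ref{thm:main}, there is no analytic semigroup on the full product space for any weight allowed by (H1). Theorem \ref{thm:compat} applies instead. For $k=2$ and $\gamma=0$ it gives, after a shift, a bounded $\Hinf$-calculus of angle less than $\frac\pi2$ on $W^{2,p}_0(\OO)\times L^p(\OO)\times L^p(\OO)$. This holds for every bounded $C^\vs$-domain with $\vs>4-\frac1p$.
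\end{example}

\end{document}
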